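# A Problem of Erdős on Sum-Free Sets of Reals

Claude

*Autonomous unpublished manuscript*

## 1. A PROBLEM OF ERDŐS ON SUM-FREE SETS OF REALS

A set $S$ is *sum-free* if $x+y\notin S$ for all $x,y\in S$. In these terms Schur's theorem of 1916 [1] reads:

**Theorem 1.** For each positive integer $t$ there is an integer $J(t)$ such that $\{1,\ldots,J(t)\}$ is not a union of $t$ sum-free sets.

Given a sum-free set $S$, call a set $A$ *free* if neither $A$ nor $A+A=\{x+y:x,y\in A\}$ meets $S$. Erdős [2] asked whether every sum-free $S\subseteq\mathbb R$ admits a free set of cardinality $\mathfrak c=2^{\aleph_0}$. This is Problem 949 of [3], which also records a proof, found by AlphaProof, for the variant in which $S$ is a Sidon set.

Hindman's theorem [4] supplies an infinite free set. It has no uncountable counterpart: Komjáth [5] and, independently, Soukup and Weiss divided $\mathbb R$ into two classes so that no uncountable set has all its pairwise sums in one class. We prove:

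**Theorem 2.** Let $\kappa$ be a regular uncountable cardinal, $V$ a rational vector space of cardinality $\kappa$, and $S\subseteq V$ a sum-free set. Then $V$ has a free subset of cardinality $\kappa$.

We begin with its consequence for the reals.

**Corollary 2.1.** Every sum-free $S\subseteq\mathbb R$ admits a free set of cardinality $\kappa$ for each regular uncountable $\kappa\le\mathfrak c$. Thus there is always an uncountable free set, and the answer to Erdős's question is yes whenever $\mathfrak c$ is regular, for instance under the continuum hypothesis or Martin's axiom.

*Proof.* Apply Theorem 2 to $S\cap V$, where $V$ is a subspace of $\mathbb R$ of dimension $\kappa$ over $\mathbb Q$. $\Box$

In Section 2 we obtain the same answer for singular $\mathfrak c$ under a partition hypothesis, which holds in every ccc extension of a model of GCH. One case is not decided here, namely that $\mathfrak c$ is singular and this hypothesis fails.

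The plan of the proof resembles that of Sanders's proof of the finite sums theorem [6]. He thins a set repeatedly, until the class of an expression in its elements depends only on one integer, the number of terms. He then applies a partition theorem to the resulting division of the integers. Our expressions will be the multiples $kz$, and the integer will be $k$. Sanders thins by Ramsey's theorem, which fails at $\mathfrak c$. In its place we use a convexity property of sum-free sets, based on the following observation.

**Remark.** For every $w\in V$ the set
$$F(w)=\{x\in V\setminus S:\ x+w\in S,\ x-w\in S\}$$
is free.

*Proof.* If $x,y\in F(w)$, then $x+y=(x+w)+(y-w)$ is a sum of two elements of $S$. $\Box$

For the rest of this section suppose that Theorem 2 fails, so that every free set has fewer than $\kappa$ elements. A *list* is a finite set $L$ of pairs $(c,a)$, with $c$ a positive rational and $a\in V$. Put
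$$X(L)=\{x\in V:\ c(x+a)\in S\ \text{ for all }(c,a)\in L\}.$$
Call $L$ *large* if $|X(L)|=\kappa$. The empty list is large, and so is every subset of a large list. A pair *can be adjoined* to $L$ if $L$ together with this pair is large. A rational number is *dyadic* if its denominator is a power of $2$.

**Lemma 1.** Let a large list $L$ contain $(c,a)$ and $(c,b)$, and let $\delta\in[0,1]$ be dyadic. Then $(c,(1-\delta)a+\delta b)$ can be adjoined to $L$.

*Proof.* If $x\in X(L)$, then $c\left(x+\frac{a+b}2\right)$ belongs either to $S$ or to $F(c(b-a)/2)$. By the Remark, the latter happens for fewer than $\kappa$ values of $x$. This is the case $\delta=\frac12$. Every other dyadic $\delta$ is reached by taking midpoints finitely often. $\Box$

The next lemma is the usual first step in the proof of the Erdős–Dushnik–Miller theorem [7].

**Lemma 2.** Let $L$ be large and let $(c,v)$ be any pair. Then one of the following can be adjoined to $L$:
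$$(c,v),\qquad (2c,v),\qquad (c,x_0+2v)\ \text{ for some }x_0\in X(L).$$

*Proof.* Suppose none can, and put $g(x)=c(x+v)$. Since the first two pairs cannot be adjoined, the set
$$Y=\{x\in X(L):\ g(x)\notin S,\ 2g(x)\notin S\}$$
has cardinality $\kappa$. Call distinct $x,y\in Y$ *neighbors* if $g(x)+g(y)\in S$. As $g(x)+g(y)=c(y+x+2v)$, each $x\in Y$ has fewer than $\kappa$ neighbors. By regularity we can choose recursively $\kappa$ points of $Y$, no two of which are neighbors. Their images under $g$ form a free set, a contradiction. $\Box$

For suitable $v$, convexity rules out the third alternative.

**Lemma 3.** Let $\theta\in(0,1]$ be dyadic. Let a large list $L$ contain $(c,a)$, $(c,b)$ and $(\theta c,e)$, where
$$b=(1-\theta)a+\theta u.$$
Put $v=(u+e)/2$. Then $(c,v)$ or $(2c,v)$ can be adjoined to $L$.

*Proof.* Otherwise Lemma 2 lets us adjoin $(c,x_0+u+e)$ for some $x_0\in X(L)$. We have
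$$(1-\theta)a+\theta(x_0+u+e)=b+\theta(x_0+e).$$
So by Lemma 1 we can further adjoin $(c,b+\theta(x_0+e))$. Let $L'$ be the resulting list and take $y\in X(L')$. The three vectors
$$c(y+b),\qquad \theta c(x_0+e),\qquad c\bigl(y+b+\theta(x_0+e)\bigr)$$
lie in $S$, and the third is the sum of the other two. This is impossible. $\Box$

We can now change the multiplier in a pair while keeping its second entry.

**Lemma 4.** Let a large list $L$ contain $(d,e)$. Let $k$ be a positive integer such that $d/k$ is dyadic and at most $\frac14$. Then $(2^ik,e)$ can be adjoined to $L$ for some $i\in\{0,1,2,3\}$.

*Proof.* Apply Lemma 2 to $(k,e)$. The first two alternatives finish the proof. We may therefore assume that $(k,e+p)$ has been adjoined for some $p\in V$. Write $[c,s]$ for the pair $(c,e+sp)$. The list now contains $[d,0]$ and $[k,1]$.

The case $a=b=u$ of Lemma 3 gives the following rule.

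$(*)$ If a large list contains $[c,s]$ and $[\theta c,s']$, with $\theta\in(0,1]$ dyadic, then $\left[c,\frac{s+s'}2\right]$ or $\left[2c,\frac{s+s'}2\right]$ can be adjoined.

Applying $(*)$ to $[k,1]$ and $[d,0]$, we adjoin $[k,\frac12]$ or $[2k,\frac12]$. In the second case apply $(*)$ twice more, first to $[2k,\frac12]$ and $[d,0]$, then to $[2k,\frac12]$ and $[k,1]$. This adjoins pairs
$$[c_1,\tfrac14],\quad [c_2,\tfrac34],\qquad c_1,c_2\in\{2k,4k\}.$$
Two of the multipliers $2k,c_1,c_2$ are equal. So in both cases we reach a large list containing pairs $[c,s]$ and $[c,qs]$ with
$$c\in\{k,2k,4k\},\qquad q\in\{\tfrac13,\tfrac12,\tfrac23\}.$$

Put $\theta=d/c$, which is dyadic and at most $\frac14$. The number $\delta=\theta/(1-q)$ is one of $\frac32\theta$, $2\theta$, $3\theta$, so it is dyadic and lies in $[0,1]$. Since $(1-\delta)s+\delta qs=(1-\theta)s$, Lemma 1 lets us adjoin $[c,(1-\theta)s]$. Now use Lemma 3 with
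$$a=e+sp,\qquad b=e+(1-\theta)sp,\qquad u=e.$$
Here $v=e$, so $(c,e)$ or $(2c,e)$ can be adjoined. $\Box$

*Proof of Theorem 2.* Let $N=J(4)$, and choose $M$ so that $d_0=N!/2^M\le\frac18$. Lemma 2, applied to the empty list and the pair $(d_0,0)$, gives a large list $\{(d,e)\}$ with $d\in\{d_0,2d_0\}$. For every $k\le N$ the number $d/k$ is dyadic and at most $\frac14$.

Apply Lemma 4 for $k=1,\ldots,N$ in turn. We obtain a large list $L$ containing pairs $(2^{i(k)}k,e)$, with $i(k)\in\{0,1,2,3\}$, for all $k\le N$. Take $x\in X(L)$ and put $z=x+e$. Then
$$2^{i(k)}kz\in S,\qquad k=1,\ldots,N.$$

Divide $\{1,\ldots,N\}$ into four classes according to the value of $i(k)$. By Theorem 1 there are $k,l$ and $i$ with $k+l\le N$ and $i(k)=i(l)=i(k+l)=i$. Hence $S$ contains $2^ikz$, $2^ilz$ and their sum, a contradiction. $\Box$

## 2. FURTHER EXTENSIONS

We ask three things: whether $\kappa$ must be regular, whether the hypothesis on $S$ can be weakened, and what is true for an arbitrary division of $\mathbb R$ into finitely many classes.

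For a singular cardinal $\kappa$ of cofinality $\mu$, let $Q(\kappa)$ denote the following property. For every positive integer $n$, every $\lambda<\kappa$, and every map $h$ from the $n$-subsets of $\kappa$ into $\mu$, there is a set of cardinality $\lambda$ on whose $n$-subsets $h$ is bounded below $\mu$.

**Theorem 3.** The conclusion of Theorem 2 also holds when $\kappa$ is singular of uncountable cofinality and $Q(\kappa)$ holds.

**Corollary 3.1.** In every ccc forcing extension of a model of GCH, the answer to Erdős's question is yes.

*Proof.* By Corollary 2.1 we may suppose that $\kappa=\mathfrak c$ is singular. Its cofinality $\mu$ is uncountable by König's theorem. The forcing preserves cardinals and cofinalities, so $\kappa$ is a strong limit cardinal in the ground model.

Let $h$ be as in $Q(\kappa)$. By the chain condition, there is a function in the ground model which assigns to each $n$-subset $E$ a countable subset of $\mu$ containing $h(E)$. Taking suprema, we get a ground model map $h'\ge h$ into $\mu$. For $\mu\le\lambda<\kappa$, the Erdős–Rado theorem $\beth_{n-1}(\lambda)^+\to(\lambda^+)^n_\lambda$ [8], used in the ground model, makes $h'$ constant on the $n$-subsets of a set of cardinality $\lambda$. Thus $Q(\kappa)$ holds. $\Box$

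*Proof of Theorem 3.* Suppose again that all free sets have fewer than $\kappa$ elements. Regularity was used only in Lemma 2. That lemma was invoked at most five times in Lemma 4, and so at most $m=5N+1$ times in all. We give a substitute which can be invoked $m$ times.

Let $\kappa_i$, $i<\mu$, be an increasing sequence of regular cardinals above $\mu$ with supremum $\kappa$. Write a basis of $V$ as $H=\bigcup_{i<\mu}H_i$ with $|H_i|\le\kappa_i$. For a $2^m$-subset $E$ of $H$, let $h(E)$ be the least $j$ such that $|F(w)|\le\kappa_j$ for all $w$ in the span of $E$. Such a $j$ exists because the span is countable and $\mu$ is not.

By $Q(\kappa)$, choose $W_i\subseteq H$ of cardinality $\kappa_i$ on whose $2^m$-subsets $h$ is bounded. Let $T_i^k$ be the set of rational combinations of at most $2^k$ elements of $W_i$. Then
$$F_i=\bigcup\{F(w):w\in T_i^m\}$$
has fewer than $\kappa$ elements.

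Recursively, let $V_i$ be the subspace spanned by the sets $H_j,W_j,F_j$ for $j\le i$ and the vectors $r_j$ for $j<i$. As $i<\mu$, we have $|V_i|<\kappa$, and we choose $r_i\notin V_i$. The subspaces $V_i$ increase and cover $V$.

Call $B_i^k=r_i+T_i^k$ a *block*, and put $B^k=\bigcup_iB_i^k$. Say that $L$ is *$k$-large* if $|X(L)\cap B^k|=\kappa$. The empty list is $0$-large, and a $k$-large list is $(k+1)$-large. Lemma 1 holds for $k$-large lists, since its proof discards fewer than $\kappa$ points. It remains to prove the following.

*If $L$ is $k$-large and $k<m$, then adding one of the pairs in Lemma 2 to $L$ gives a $(k+1)$-large list.*

Suppose not. Choose $i_0$ so that $V_{i_0}$ contains the second entries of all pairs in $L$. With $g(x)=c(x+v)$, let
$$Y=\Bigl\{x\in X(L)\cap\bigcup_{i\ge i_0}B_i^k:\ g(x)\notin S,\ 2g(x)\notin S\Bigr\}.$$
As before, $|Y|=\kappa$ and each point has fewer than $\kappa$ neighbors in $Y$. Moreover, the set
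$$Z=X\bigl(L\cup\{(2c,v)\}\bigr)\cap B^{k+1}$$
has some cardinality $\lambda<\kappa$.

Let $x,y\in Y$ be neighbors in the same block $B_i^k$. We claim that $z=(x+y)/2$ lies in $Z$. Certainly $z\in B_i^{k+1}$ and $2c(z+v)=g(x)+g(y)\in S$. For $(c',a)\in L$ we have
$$c'(z+a)\pm w\in S,\qquad\text{where } w=c'(x-y)/2\in T_i^m.$$
But $c'(z+a)\in c'r_i+V_i$, whereas $F(w)\subseteq V_i$. Hence $c'(z+a)\in S$, and the claim follows. Since $y=2z-x$, each point has at most $\lambda$ neighbors in its own block.

We finish as in the singular case of [7]. For each $j<\mu$ with $\kappa_j>\lambda$ we choose recursively a set $A_j\subseteq Y$ of cardinality $\kappa_j$, having fewer than $\kappa$ neighbors in total.

At stage $j$, the earlier sets and their neighbors account for fewer than $\kappa$ points. Take $\kappa_j$ other points of $Y$. Since $\kappa_j$ is regular and exceeds $\mu$, we can keep $\kappa_j$ of them which lie in a single block and have at most $\kappa_l$ neighbors each, for a single $l$. Since $\kappa_j>\lambda$, we can keep $\kappa_j$ of these, no two of which are neighbors. They form $A_j$.

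Now $g\bigl(\bigcup_jA_j\bigr)$ is a free set of cardinality $\kappa$, a contradiction. $\Box$

Sanders's theorem extends Schur's from the sums of two numbers to the sums of any finite number of them. This suggests the following strengthening of Corollary 2.1.

**Statement 2′.** Suppose there are no reals $a_1,a_2,a_3$ with all seven nonempty subset sums in $S\subseteq\mathbb R$. Then $A+A$ misses $S$ for some uncountable $A\subseteq\mathbb R$.

The continuum hypothesis gives a counterexample. Let $e_\xi$, $\xi<\omega_1$, be a Hamel basis, and let $R_\xi$ be the span of $\{e_\eta:\eta<\xi\}$. Enumerate the countably infinite subsets of $\mathbb R$ as $C_\eta$, $\eta<\omega_1$.

For each $\xi$ we build a sum-free set $S_\xi\subseteq R_{\xi+1}\setminus R_\xi$ in which $p+q=r+s$ implies $\{p,q\}=\{r,s\}$. There are countably many pairs $(x,\eta)$ with $x\in R_{\xi+1}\setminus R_\xi$, $\eta<\xi$ and $C_\eta\subseteq R_\xi$. Run through them in a sequence, and for each one put an element of $x+C_\eta$ into $S_\xi$. At each step the two requirements on $S_\xi$ exclude only finitely many values, so this is possible.

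Let $S=\bigcup_\xi S_\xi$. An uncountable set $A$ contains some $C_\eta$ and meets $R_{\xi+1}\setminus R_\xi$ for arbitrarily large $\xi$. Therefore $A+A$ meets $S$.

Now suppose all seven sums of $a_1,a_2,a_3$ lie in $S$. Then no $a_i$ is zero. Let $e_\xi$ be the last basis vector occurring in any $a_i$, and let $c_i$ be its coefficient in $a_i$. Any of the sums in which $e_\xi$ occurs lies in $S_\xi$. As $S_\xi$ is sum-free, any two nonzero coefficients $c_i,c_j$ with $i\ne j$ add to zero. After renumbering, $c_1\neq0$, $c_3=0$ and $c_2\in\{0,-c_1\}$. In these two cases respectively,
$$a_1+(a_1+a_2+a_3)=(a_1+a_2)+(a_1+a_3)$$
and
$$a_1+(a_2+a_3)=a_2+(a_1+a_3)$$
are forbidden relations in $S_\xi$. Thus Statement 2′ fails.

For an arbitrary finite division of $\mathbb R$, by [5] one can hope only for a countably infinite $A$ with $A+A$ in one class. Hindman, Leader and Strauss [9] showed that even this can fail when $\mathfrak c<\aleph_\omega$. Leader and Russell [10] proved it for rational vector spaces of dimension at least $\beth_\omega$. Komjáth, Leader, Russell, Shelah, Soukup and Vidnyánszky [11], and then Zhang [12], obtained it for $\mathbb R$ in certain forcing extensions. The case of a real-valued measurable continuum appears to have remained open, and the next theorem covers it.

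**Theorem 4.** Suppose there is a countably additive probability measure, defined on all subsets of $\mathbb R$ and vanishing on points. Then for every division of $\mathbb R$ into $t$ classes there is an infinite $A$ such that $A+A$ lies in one class.

Transfer the measure to a Hamel basis $H$, and write $\chi(x)$ for the class of $x$. Order $I=\{1,\ldots,t\}\times(\omega+1)$ lexicographically. Consider a family $(x_\sigma)_{\sigma\in I}$ in $H$. For finite $P\subseteq I$ and $\sigma\notin P$, the *type* of $\sigma$ over $P$ is the table of values
$$\chi\Bigl(\varepsilon x_\sigma+\sum_{\tau\in P}\varepsilon_\tau x_\tau\Bigr),\qquad \varepsilon,\varepsilon_\tau\in\{0,1,2\}.$$

**Lemma 5.** There are distinct $x_\sigma\in H$ such that, for every $l\le t$ and every finite $P\subseteq I\setminus\{(l,\omega)\}$, the following set is nonempty:
$$D_l(P)=\{n<\omega:\ (l,n)\notin P,\text{ and }(l,n),(l,\omega)\text{ have the same type over }P\}.$$

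*Proof.* Define the probability of an event involving finitely many $x_\sigma$ by iterated integration, with later variables integrated first. This is finitely additive, and it is unchanged by an order-preserving renaming of the variables.

Fix $l$ and $P$, and let $K$ bound the number of types over $P$. Take indices $\sigma_1<\cdots<\sigma_M=(l,\omega)$ in row $l$, above all members of $P$ in that row. Let $p_k$ be the probability that the type of $\sigma_k$ differs from those of $\sigma_1,\ldots,\sigma_{k-1}$. Then $\sum_kp_k\le K$. Comparing the last $k$ indices with the first $k$ gives $p_M\le p_k$. So $p_M\le K/M$.

Call the event which defines $p_M$ *bad*, and also call the null events $x_\sigma=x_\tau$, $\sigma\ne\tau$, bad. If $M$ is chosen large enough for each $(l,P)$, the probabilities of the countably many bad events have a sum $s<1$.

Choose the $x_\sigma$ by recursion along $I$. At each stage, compute probabilities by integrating over the variables not yet chosen, and keep their sum at most $s$. By monotone convergence, the sum before $x_\sigma$ is chosen is the integral over $x_\sigma$ of the sum afterward. Some choice therefore keeps the bound. At a limit stage each term is eventually constant, so the bound persists. At the end each term is $0$ or $1$, and hence no bad event occurs. $\Box$

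*Proof of Theorem 4.* We use the sums introduced in [10], and exchange top points as in [11, 12]. Since $D_l(P\cup P')\subseteq D_l(P)\cap D_l(P')$, there is an ultrafilter $U_l$ on $\omega$ containing every $D_l(P)$. Write $a_l=x_{(l,\omega)}$ and $b_l(n)=x_{(l,n)}$. For $0\le j\le t$ put
$$z_j=\sum_{l\le j}\bigl(b_l(n_l)+a_l\bigr)+2\sum_{l>j}a_l,\qquad
\gamma_j=\lim_{n_1\to U_1}\cdots\lim_{n_j\to U_j}\chi(z_j).$$
There are $i<j$ with $\gamma_i=\gamma_j=\gamma$. Fix $n_1,\ldots,n_i$ so that $\chi(z_i)=\gamma$ and the iterated limit of $\chi(z_j)$ over $n_{i+1},\ldots,n_j$ is $\gamma$.

Let $y^*=z_i/2$. For $i<l\le j$, the element $a_l$ has coefficient $1$ in $y^*$. If $y$ is obtained from $y^*$ by replacing each of these $a_l$ with $b_l(n_l)$, then $y+y^*=z_j$. We choose numbers $y_1,y_2,\ldots$ of this form so that all $y_h+y_k$ and all $y_k+y^*$ have class $\gamma$.

Suppose $y_1,\ldots,y_{k-1}$ are chosen, and start with $y=y^*$. The numbers $2y$ and $y_h+y$, for $h<k$, have class $\gamma$. Make the replacements in $y$ for $l=i+1,\ldots,j$ in turn. Each time take $n_l\in D_l(P)$, where $P$ consists of all indices used so far except $(l,\omega)$. The numbers $2y$ and $y_h+y$ have coefficients in $\{0,1,2\}$, so their classes do not change. Since $D_l(P)\in U_l$, we can also keep the remaining iterated limit of $\chi(z_j)$ equal to $\gamma$.

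The final $y$ serves as $y_k$. It involves new basis elements, so it differs from the earlier terms. Take $A=\{y_1,y_2,\ldots\}$. $\Box$

By Theorems 2 and 3, a counterexample to Erdős's question can exist only if $\mathfrak c$ is singular and $Q(\mathfrak c)$ fails. Even then there are free sets of every smaller cardinality. We do not know whether such a counterexample is consistent.
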